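# Model-independent bounds on the prompt muon flux underwater

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two-sided bounds on the prompt fraction of the muon flux underwater. Their only inputs are spectra measured at one depth in three or four directions and the zenith-angle dependence of the $\pi,K$ flux at sea level. They hold for any primary spectrum, any charm production model and any muon energy-loss cross sections, fluctuations included. In particular, let $I(u)$ be the flux above energy $E$ at $\sec\theta=u$, and let the spectrum at $u=4$ be no harder than the vertical one. Conventional muons from a plane isothermal atmosphere then obey $I(1)I(5)/[I(2)I(4)]\le\frac58\exp(1.44\ \mathrm{TeV}/E)$. In exactly solvable examples, prompt muons violate this inequality at a depth of 1.15 km for thresholds of 30–100 TeV, below the crossing energy. A version with two thresholds is also nearly independent of the angular efficiency of the telescope.

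## I. Introduction

Prompt atmospheric muons have been sought for decades as an excess over the flux from pion and kaon decays. Sinegovskaya and Sinegovsky [1] computed both components underwater for one primary spectrum and two perturbative QCD models of charm production, pQCD-1 and pQCD-2. They concluded that the excess should be observable at depths of 1–2 km for thresholds above about 100 TeV (see also [2]). Such a conclusion relies on a calculated conventional flux and on calculated muon transport.

Both have turned out to matter. The IceCube spectral fit gave a prompt flux of about 2 to 6 times a reference prediction, with a significance of about $2\sigma$ to $5\sigma$, depending on the primary model [3,4]. The accompanying angular analysis needs no flux model, but it uses simulated transport and met an unexplained zenith-angle discrepancy [3]. Recent analyses unfold the surface spectrum [5,6]. Reference [5] finds a depth–intensity relation 10–20% below the prediction and names the description of energy losses as a possible cause. Analytical [7–10] and numerical [11] transport calculations all take the loss cross sections as input.

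The classical way around these difficulties is to compare different zenith angles at the same slant depth [12,13]. This requires a mountain profile or several detector depths. At one depth under a flat surface, each angle has its own slant depth.

In this paper we show that the angular distribution at one depth nevertheless calibrates its own attenuation. Two strongly inclined directions measure the transmission of a layer of water. A convexity inequality transfers that measurement to the vertical spectrum, and the result bounds the prompt fraction from both sides. To our knowledge, such bounds have not been given before. The positivity argument is of the type used by Blackwell [14], and comparing spectra at equal intensity is familiar from air-shower work [15].

No data are analysed and no simulation is used. The numerical examples follow from closed formulas.

## II. Sea-level fluxes

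Put $u=\sec\theta$. Let $C(E,u)$ and $P(E)$ be the integral spectra of conventional and prompt muons at sea level. We need only the angular dependence of $C$, which we bound under the following assumptions.

(i) The atmosphere is plane, isothermal and thick enough for the cascade to die out. Muon decay and energy loss in air are neglected.

(ii) The primary nucleons are isotropic. Their spectrum and all inclusive hadronic cross sections are arbitrary. Feynman scaling is not required.

(iii) Above the threshold, the interaction lengths of the cascading hadrons lie between some $\lambda_0$ and $4\lambda_0$.

(iv) Conventional muons come from $\pi^\pm$, $K^\pm$ and $K_L$, whose critical energies satisfy $\epsilon\le0.85$ TeV [16]. Decays are neglected in the production rates of these mesons, so feed-down such as $K_S\to\pi\pi$ is omitted. Decay is kept in the propagation of the parent meson.

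(v) The prompt spectrum $P$ is isotropic and otherwise arbitrary.

Consider mesons of energy $E_M$ and interaction length $\lambda$, produced at a rate $q(y)$ at slant depth $y$ in air. By (iv), $q$ does not depend on $u$. The decay probability per unit $y$ is $u\epsilon/(E_My)$. A meson born at depth $zy$ therefore reaches $y$ with probability $z^{u\epsilon/E_M}e^{-(1-z)y/\lambda}$, and the number of decays is

$$
N(u)=\frac{u\epsilon}{E_M}\int_0^1 z^{u\epsilon/E_M}W(z)\,dz,\qquad
W(z)=\int_0^\infty q(zy)\,e^{-(1-z)y/\lambda}\,dy . \tag{1}
$$

It follows that

$$
-\frac{\partial}{\partial u}\ln\frac{N}{u}=\frac{\epsilon}{E_M}\,\overline{\ln(1/z)},
$$

where the bar denotes the mean with weight $z^{u\epsilon/E_M}W(z)$.

The cascade equations for the hadron fluxes $\Psi$ can be written as $\partial_y\Psi=(B-1/\lambda_0)\Psi$. By (iii), the operator $B$ preserves positivity. Hence $q(y)=e^{-y/\lambda_0}\sum_n a_ny^n/n!$ with all $a_n\ge0$, and

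$$
W(z)=\frac1{\ell(z)}\sum_n a_n\left[\frac z{\ell(z)}\right]^n,\qquad
\ell(z)=\frac z{\lambda_0}+\frac{1-z}{\lambda}.
$$

Since $z/\ell$ increases with $z$, the weight is $1/\ell$ times a nondecreasing function. Dropping that function can only raise the mean of the decreasing function $\ln(1/z)$. With $R=\lambda/\lambda_0\le4$, an integration by parts gives

$$
\overline{\ln(1/z)}\le\frac{\int_0^1\ln(1/z)\,dz/\ell}{\int_0^1dz/\ell}
=\frac1{\ln R}\int_1^R\frac{\ln x}{x-1}\,dx\le1+\frac12\ln R\le1+\ln2 . \tag{2}
$$

Here we used $\ln x/(x-1)\le(1+\ln x)/x$, which for $x>1$ is equivalent to $\ln x\le x-1$.

The spectrum $C(E',u)$ is a superposition of the $N(u)$ with $E_M\ge E'$, and its coefficients are nonnegative and independent of $u$. Thus, for $u'>u$ and all $E'\ge E$,

$$
\frac{u'}u\,e^{-(u'-u)\tau}\le\frac{C(E',u')}{C(E',u)}\le\frac{u'}u,\qquad
\tau=\frac{1.44\ \mathrm{TeV}}{E}. \tag{3}
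$$

Now take two pairs of directions with the same spacing,

$$
u_2=u_1+d,\qquad u_4=u_3+d,\qquad u_3>u_1 .
$$

The choice $u_3=u_2$ uses only three directions. Writing $C_j=C(E',u_j)$, we have for all $E'\ge E$

$$
w_-\le C_2/C_1\le w_+,\qquad v_-\le C_4/C_3\le v_+, \tag{4}
$$

where $w_+=u_2/u_1$, $v_+=u_4/u_3$ and $w_-/w_+=v_-/v_+=e^{-d\tau}$. We take $E$ high enough that $w_->1$ and $v_-\ge1$.

Only (v) and Eq. (4) are used in the bounds below. For a spherical, non-isothermal atmosphere one inserts the corresponding values of $w_\pm$ and $v_\pm$.

## III. Fluxes underwater

Let $p_X(E',E)$ be the probability that a muon of energy $E'$ has energy above $E$ after a layer of thickness $X$. We assume three things about the transport.

(a) The medium is homogeneous. Muons move on straight lines, and their loss rates depend only on their current energy.

(b) Muons neither gain energy nor are created in the water.

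(c) The probability $p_X(E',E)$ does not decrease with $E'$.

The size and energy dependence of the continuous and discrete losses are otherwise arbitrary.

By (b) and (c), $p_X(E',E)$ as a function of $E'$ is the distribution function of a random energy $Z\ge E$, which may be infinite. Integrating by parts, we find that the layer turns an integral spectrum $I$ into

$$
(T_XI)(E)=-\int p_X(E',E)\,dI(E')=\langle I(Z)\rangle,\qquad I(\infty)=0 . \tag{5}
$$

The distribution of $Z$ is unknown, but it is the same for every incident spectrum. In particular, $T_X$ preserves any inequality between spectra that holds above $E$. By (a), $T_XT_Y=T_{X+Y}$.

### Bounds on the prompt fraction

At vertical depth $h$ the spectra are $I_j=T_{hu_j}(C_j+P)$. Put $T=T_{hd}$ and define, at the threshold $E$,

$$
r_1=\frac{I_2}{I_1},\qquad r_3=\frac{I_4}{I_3},\qquad
t_1=\frac{TI_1}{I_1},\qquad t_3=\frac{TI_3}{I_3}.
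$$

The ratios $r_j$ are measured, while the transmissions $t_j$ are not. We seek the prompt fraction of the flux in direction 2,

$$
f=T_{hu_2}P/I_2 .
$$

Since $TI_1=T_{hu_2}(C_1+P)$ and $TI_3=T_{hu_4}(C_3+P)$, Eq. (4) gives

$$
r_1\left(f+\frac{1-f}{w_+}\right)\le t_1\le r_1\left(f+\frac{1-f}{w_-}\right), \tag{6}
$$

$$
r_3/v_+\le t_3\le r_3 . \tag{7}
$$

For strongly inclined directions $v_+$ is close to unity. Equation (7) then fixes $t_3$ within narrow limits, whatever the composition of the flux. It remains to relate $t_3$ to $t_1$.

Put $x(E')=I_1(E')/I_1(E)$. From the measured spectra choose exponents $0<\mu\le1\le\nu$ such that

$$
x(E')^{\nu}\le\frac{I_3(E')}{I_3(E)}\le x(E')^{\mu}\qquad\text{for all }E'\ge E. \tag{8}
$$

It is sufficient that the local indices $\gamma_j=-d\ln I_j/d\ln E'$ satisfy $\mu\le\gamma_3/\gamma_1\le\nu$. Neither spectrum needs to be a power law.

Set $E'=Z$ in Eq. (8) and average. By Eq. (5), the middle term gives $t_3$, and $\langle x\rangle=t_1$. Jensen's inequality gives $\langle x^\nu\rangle\ge\langle x\rangle^\nu$ and $\langle x^\mu\rangle\le\langle x\rangle^\mu$. Therefore

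$$
t_1^{\,\nu}\le t_3\le t_1^{\,\mu}. \tag{9}
$$

Equations (7) and (9) imply $(r_3/v_+)^{1/\mu}\le t_1\le r_3^{1/\nu}$. Substituting in Eq. (6), we obtain the main result:

$$
\boxed{\;
\frac{w_-\,(r_3/v_+)^{1/\mu}/r_1-1}{w_--1}\;\le\;f\;\le\;\frac{w_+\,r_3^{1/\nu}/r_1-1}{w_+-1}\;} \tag{10}
$$

No loss cross section appears in Eq. (10), and neither does the depth. A monotonic distortion of the energy scale, if common to all directions, affects only the small quantity $\tau$.

Setting $f=0$ gives a test for the presence of prompt muons. Conventional muons alone must obey

$$
K\equiv\frac{I_1I_4}{I_2I_3}\;\le\;K_0\equiv\frac{v_+}{w_-}\left(\frac{w_-}{r_1}\right)^{1-\mu}. \tag{11}
$$

If $I_3/I_1$ does not rise above its threshold value at higher energies, one may take $\mu=1$. Then $K_0=\frac58e^{\tau}$ for $u_j=(1,2,4,5)$, and $K_0=\frac34e^{\tau}$ for $u_j=(1,2,2,3)$.

These constants cannot be lowered. As $\tau\to0$, a conventional power-law spectrum with scale-invariant losses has $t_1=t_3$ and attains them. Each side of Eq. (9) is also attained, by continuous losses acting on two power laws with index ratio $\mu$ or $\nu$.

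For a realistic atmosphere, Table I of Ref. [1] gives the sea-level ratio $4.19/(1.97\times3.57)=0.60$ in place of $5/8$ at 100 TeV, and the same value at 30 TeV. This indicates that the plane-atmosphere limit errs on the safe side.

### The number of directions needed

Two directions would not suffice. Take $\tau=0$, so that $w_\pm=w$, and let $I_1>I_2$ be any continuous spectra decreasing strictly to zero. For an arbitrary constant $f\in[0,1]$, define $Z(E)>E$ by

$$
I_1(Z(E))=[f+(1-f)/w]\,I_2(E).
$$

The function $Z$ is increasing and has no fixed point. Hence there is an increasing range–energy relation with $\mathcal R(Z(E))=\mathcal R(E)+hd$: choose $\mathcal R$ on one interval $[E,Z(E)]$ and extend it by this equation.

Let the losses be continuous with range $\mathcal R$. Divide $I_1$ into prompt and conventional parts in the ratio $f:(1-f)/w$, and trace both back to sea level. The resulting model reproduces $I_1$ and $I_2$ exactly and has prompt fraction $f$. When the losses are unknown, three directions are therefore the minimum.

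At the other extreme, the full angular distribution leaves no ambiguity in the idealized case where $C\propto u$ and the losses consist of collisions with a bounded total rate. Then $T_X$ is the exponential of a bounded operator, and $T_{hu}[P+uC(\cdot,1)]$ is an entire function of $u$. Its values on any interval determine its value at $u=0$, which is $P(E)$. This is the analogue of Langley's extrapolation to zero air mass in solar radiometry. The continuation is unstable, so we use it only as a statement of uniqueness.

### Finite statistics

Condition (8) cannot be checked at energies where there are no events. It can be avoided as follows. For any $k>0$ put

$$
S_\pm=\sup_{E'\ge E}\ \pm\,[I_3(E')-kI_1(E')]\ \ge0 .
$$

Equation (5) gives $-S_-\le TI_3-k\,TI_1\le S_+$. Together with Eq. (7), this yields

$$
\frac{I_4/v_+-S_+}{kI_1}\le t_1\le\frac{I_4+S_-}{kI_1}, \tag{12}
$$

which is again to be inserted in Eq. (6).

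With $k$ optimized on each side, Eq. (12) is at least as strong as Eq. (10). To see this, replace $x^\mu$ and $x^\nu$ in Eq. (8) by their tangents at $(r_3/v_+)^{1/\mu}$ and $r_3^{1/\nu}$, respectively.

Energies above any $E_{\max}$ contribute at most $I_3(E_{\max})$ to $S_+$ and $kI_1(E_{\max})$ to $S_-$. The shape of the unobserved tail is thus irrelevant. For Poisson counts and fixed $k$, the error of $I_3-kI_1$ is a martingale in decreasing $E'$. By Doob's maximal inequality [17], the rms error of $S_\pm$ is at most twice that of $I_3-kI_1$ at the threshold.

### Unknown angular efficiency

An error in the angular efficiency would bias $K$. It can be removed almost entirely by using two thresholds $E_0<E$.

Without prompt muons, Eq. (4) gives $t_3\le r_3/v_-$ and $t_1\ge r_1/w_+$. The left side of Eq. (9) then implies $K\ge(v_-/w_+)(r_1/w_+)^{\nu-1}$. Applying this at $E_0$ and Eq. (11) at $E$, we find

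$$
\frac{K(E)}{K(E_0)}\le
\left[\frac{w_+}{w_-}\left(\frac{w_-}{r_1}\right)^{1-\mu}\right]_{E}
\left[\frac{v_+}{v_-}\left(\frac{w_+}{r_1}\right)^{\nu-1}\right]_{E_0}, \tag{13}
$$

where the same $w_+$ and $v_+$ are used at both thresholds.

Now multiply each $I_j$ by an unknown energy-independent factor. The left side does not change, and neither do $\mu$ and $\nu$. The right side changes only through the small powers $1-\mu$ and $\nu-1$. An energy-independent error in the sea-level angular distribution cancels in the same way. This is useful because atmospheric models disagree for $\cos\theta<0.3$ [13].

### Approximately known losses

If the losses are known approximately, the interval narrows while the spectra remain arbitrary. Let $a(E')$ be the continuous loss rate, and let $\Lambda(E',E'')$ be the rate of collisions that take a muon from $E'$ to below $E''$. Suppose both lie between $1-\delta$ and $1+\delta$ times those of a reference model that obeys (a)–(c), marked by a superscript 0. Then

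$$
T^0_{(1+\delta)hd}\,I_1\le t_1I_1\le T^0_{(1-\delta)hd}\,I_1 . \tag{14}
$$

The proof is the usual comparison of monotone Markov processes [18]. The mean of a function $G$ of the muon energy changes with depth at the mean rate of

$$
(LG)(E')=-a(E')G'(E')-\int_0^{E'}\Lambda(E',E'')\,G'(E'')\,dE'' .
$$

Take $G_X(E')=p^0_{(1+\delta)(hd-X)}(E',E)$, smoothing the threshold if necessary. Average it over the true energy distribution after a path $X$. The derivative of this average with respect to $X$ is the mean of $[L-(1+\delta)L^0]G_X$, which is nonnegative because $G_X'\ge0$. Comparing $X=0$ with $X=hd$ gives $p_{hd}\ge p^0_{(1+\delta)hd}$. The other side follows in the same way.

Equations (6) and (14) bound $f$ by propagating the measured spectrum $I_1$ forward. No unfolding to the surface is involved.

### Examples

To show the strength of the bounds we use two exactly solvable models. Both have $C(E,u)=uC(E,1)$ and $P=(E/E_*)\,C(E,1)$, and both neglect ionization.

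In model A, $C\propto E^{-2.7}$ and the losses are stochastic and scale invariant. A power law $E^{-\gamma}$ is then attenuated by $e^{-b_\gamma X}$ [7]. We choose $b_{2.7}=0.9$ and $b_{1.7}=0.6$ per km w.e.

The values $E_*=126$ and $315$ TeV reproduce the differential sea-level crossing energies of pQCD-1 and pQCD-2, which are 200 and 500 TeV [1]. At $u=5$, model A gives integral crossing energies of 112 and 281 TeV for $h=1.15$ km, and 31 and 78 TeV for $h=2$ km. The values in Ref. [1] are 100, 250, 30 and 100 TeV.

Model B imitates the effect of the knee. It has $C\propto\exp(-2.7\xi-\kappa\xi^2/2)$, with $\xi=\ln(E/30\ \mathrm{TeV})\ge0$ and $\kappa=0.15$. Its losses are continuous, $dE/dX=-0.3E$ per km w.e.

Take $u_j=(1,2,4,5)$ and $h$ in km. In both models the ratio of prompt to conventional flux is $\eta_j=(E/E_*)\,e^{0.3hu_j}/u_j$, and

$$
r_j=\frac{u_{j+1}}{u_j}\,e^{-\beta_jh}\,\frac{1+\eta_{j+1}}{1+\eta_j},\qquad j=1,3. \tag{15}
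$$

Here $\beta_j=0.9$ in model A, and $\beta_j=0.3\{2.7+\kappa[\xi+0.3h(u_j+\frac12)]\}$ in model B.

With $f_j=\eta_j/(1+\eta_j)$, and $\kappa=0$ in model A, the indices satisfy

$$
\gamma_1\ge1.7,\qquad \gamma_3-\gamma_1=0.9\kappa h+f_1-f_3 .
$$

The difference $f_1-f_3$ lies between $0$ and $(1-\sqrt g)/(1+\sqrt g)$, where $g=\eta_3/\eta_1=e^{0.9h}/4$. In model A we may therefore take $(\mu,\nu)=(1,\,1.052)$ at 1.15 km and $(0.939,\,1)$ at 2 km. In model B at 1.15 km we may take $(1,\,1.143)$.

Table I gives the results, with the full allowance $\tau$ of Eq. (3).

**Table I.** The ratio $K$, its prompt-free limit $K_0$, and bounds on the prompt fraction at $\theta=60^\circ$. Intervals are rounded outward. In the last column the reference losses are those of the model itself.

| Model | $h$ (km) | $E_*$ (TeV) | $E$ (TeV) | $K$ | $K_0$ | True $f$ | Losses unknown, Eq. (10) | Losses known to 5%, Eq. (14) |
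|---|---|---|---|---|---|---|---|---|
| A | 1.15 | 126 | 30 | 0.692 | 0.656 | 0.19 | 0.06–0.44 | 0.09–0.25 |
| A | 1.15 | 126 | 100 | 0.782 | 0.634 | 0.44 | 0.24–0.63 | 0.37–0.51 |
| A | 1.15 | 315 | 50 | 0.672 | 0.643 | 0.14 | 0.04–0.40 | 0.05–0.20 |
| A | 1.15 | 315 | 100 | 0.709 | 0.634 | 0.24 | 0.12–0.48 | 0.17–0.30 |
| A | 1.15 | 315 | 300 | 0.799 | 0.628 | 0.49 | 0.27–0.66 | 0.42–0.55 |
| A | 2 | 126 | 100 | 0.867 | 0.709 | 0.57 | 0.24–0.74 | 0.45–0.68 |
| A | 2 | 315 | 100 | 0.784 | 0.708 | 0.35 | 0.11–0.57 | 0.23–0.45 |
| B | 1.15 | 126 | 100 | 0.741 | 0.634 | 0.44 | 0.17–0.64 | 0.37–0.51 |
| B | 1.15 | 315 | 100 | 0.672 | 0.634 | 0.24 | 0.06–0.49 | 0.17–0.30 |

Every row excludes $f=0$ without any knowledge of the losses. In model A this happens at thresholds about four to six times below the crossing energies at $u=5$. The steepening in model B lowers $K$ by 5%. This removes the violations at 30 and 50 TeV but leaves those at 100 TeV.

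For the two-threshold test take $E_0=30$ TeV, $E=300$ TeV and $h=1.15$ km. In both models the left side of Eq. (13) is 1.27 for $E_*=126$ TeV and 1.22 for $E_*=315$ TeV. In model A the right side is below 1.12, and a 20% error in relative efficiency moves it by only about 1%. In model B the right side is 1.22, so only the larger prompt flux gives a clear violation.

The spectrum of Ref. [1] corresponds to about $7\times10^4$ vertical conventional muons above 100 TeV per km² yr sr at sea level. For the second row of Table I, bins of width 0.25 in $u$ then collect roughly 700 and 200 muons per km² yr in directions 3 and 4. A fully efficient exposure of 10 km² yr would measure $K$ to about 2.5%, against an excess of 23% over $K_0$. This is only a counting estimate and omits the error on the spectral shapes.

## IV. Summary

The prompt muon flux underwater can be detected and bounded from both sides without a calculated conventional spectrum and without calculated muon transport. Equation (10) does this with three or four directions at one depth, and two directions cannot. In the examples matched to the charm models of Ref. [1], the signature appears well before the prompt flux becomes dominant.

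The results suggest three measurements, in order of decreasing prior knowledge.

First, if the efficiency is known and the losses are known to 5%, Eqs. (6) and (14) determine $f$ for arbitrary spectra. In the examples at 1.15 km the interval has a half-width of 0.06–0.08.

Second, if only the efficiency is known, Eqs. (10)–(12) establish the prompt component and bracket it. The interval then has a full width of about 0.4–0.5.

Third, if the efficiency has an uncertain zenith-dependent normalization, Eq. (13) still tests for the presence of prompt muons.

Some inputs remain. The bounds refer to inclusive spectra at a fixed depth, corrected for detector resolution. An efficiency error that depends jointly on angle and energy does not cancel. The angular factors in Eq. (4) have been derived only under assumptions (i)–(iv) and should be evaluated for the atmosphere of each site. Finally, $P$ includes muons from unflavored mesons [19]. The upper bounds therefore apply to charm by itself, whereas the lower bounds apply to the whole prompt flux.
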